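\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\NS}{{\rm NS}}
\newcommand{\BMO}{{\rm BMO}^{-1}}
\newcommand{\VMO}{{\rm VMO}^{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[A profile criterion for weak stability]{A profile criterion for the weak stability of global solutions to the Navier-Stokes equations}
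\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Chemin and Gallagher proved that global smooth solutions of the three-dimensional Navier-Stokes system are stable under rescaled weak convergence, for data bounded in the anisotropic space $B^{1,1}_{1,q}$ with $q<1$. We consider an arbitrary bounded sequence in $B^{-1+2/p,1/p}_{p,q}$, with $p<\infty$ and $q\leq1$. We prove that its solutions are eventually global and uniformly bounded if and only if every rescaled weak limit generates a global solution. We also extend weak stability to a larger, rotation invariant scale of spaces, which includes the critical Morrey space. There the rescaled limits of the perturbation may be two-dimensional flows of any size and any direction. Both results follow from a theorem in $\BMO$ whose proof uses no profile decomposition. The uniform bound is shown to fail for $q>1$, and at the endpoint of the new scale.
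\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Navier-Stokes equations}
The velocity $u$ and the pressure $P$ of a viscous incompressible fluid filling $\R^3$ obey
$$
{\rm(NS)}\qquad \partial_tu+u\cdot\nabla u-\Delta u=-\nabla P,\qquad \dive u=0,\qquad u_{|t=0}=u_0 .
$$
By a solution we mean a solution of the integral equation $u=\cH u_0-\bB(u,u)$, where
$$
\cH u_0(t)=e^{t\Delta}u_0,\qquad \bB(u,v)(t)=\int_0^te^{(t-s)\Delta}\,\PP\sum_k\partial_k(u^kv)(s)\,ds,
$$
and $\PP$ is the Leray projector. The equation is invariant under the group of \emph{zooms}
$$
Z_{x,r}u(t,y)=r\,u(r^2t,x+ry),\qquad x\in\R^3,\ r>0,
$$
which act in the same way on the data. Let $Q_r(x)=(0,r^2)\times B_r(x)$, and set
$$
N(u;x,r)=r|u(r^2,x)|+\Big(\frac1{r^3}\iint_{Q_r(x)}|u|^2\Big)^{\frac12},\qquad
\|u\|_{X_T}=\sup_{x\in\R^3,\ r^2<T}N(u;x,r).
$$
The space $X=X_\infty$ is that of H.~Koch and D.~Tataru~\cite{KT}, who solved (NS) globally when $\|u_0\|_{\BMO}=\|\cH u_0\|_X$ is small. We write $\VMO$ for the closure of the Schwartz class in $\BMO$. All Besov spaces below are homogeneous.

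Large data in $\BMO$ may have several solutions~\cite{CP}. We therefore work in the class where the local theory of~\cite{KT} applies:
$$
\cV=\big\{a\in\BMO\ :\ \dive a=0,\ \ \|\cH a\|_{X_T}\to0\text{ as }T\to0\big\}.
$$
It contains the divergence free fields of $\VMO$ and of $L^\infty\cap\BMO$. Each $a\in\cV$ has a unique maximal solution $\NS(a)$ whose $X_T$ norm is finite for $T<T^*(a)$ and tends to zero with $T$. This solution is smooth for $0<t<T^*(a)$.

\begin{defi}
A field $a\in\cV$ is \emph{global} if $T^*(a)=\infty$. It is \emph{decaying} if moreover $\sup_xN(\NS(a);x,r)\to0$ as $r\to\infty$. A sequence $(u_{0,n})$ in $\cV$ is \emph{uniformly global} if $u_{0,n}$ is global for large $n$ and $\limsup_n\|\NS(u_{0,n})\|_X<\infty$.
\end{defi}

Global data form an open subset of the divergence free fields of $\VMO$ (see~\cite{ADT}, and~\cite{GIP} for Besov spaces). Openness for the weak topology would imply regularity for all smooth data, since suitable zooms of any test field tend weakly to zero. For that reason H.~Bahouri, J.-Y.~Chemin and I.~Gallagher~\cite{BCG} introduced \emph{R-convergence}: $u_{0,n}$ R-converges to $u_0$ if $Z_n(u_{0,n}-u_0)\rightharpoonup0$ for every sequence of zooms $(Z_n)$. Here and below, weak convergence is convergence in the sense of distributions.

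To state their theorem, let $\Delta^\h_k$ and $\Delta_j^\vv$ be the dyadic blocks in $x_\h=(x_1,x_2)$ and in $x_3$. The space $\cB_{p,q}=B^{-1+2/p,1/p}_{p,q}$ is defined by
$$
\|f\|_{\cB_{p,q}}=\|d_{j,k}(f)\|_{\ell^q(\ZZ^2)},\qquad d_{j,k}(f)=2^{k(\frac2p-1)+\frac jp}\|\Delta_k^\h\Delta_j^\vv f\|_{L^p}.
$$
For $q\le1$ its elements are realized as the sums of their blocks. The main result of~\cite{BCG} reads as follows.

\smallskip
{\sl Let $0<q<1$. If a sequence of divergence free fields is bounded in $\cB_{1,q}$ and R-converges to a global field $u_0\in\cB_{1,q}$, then its terms are global for large $n$.}
\smallskip

Our purpose is to find out in which spaces such a statement holds, and what must really be asked of the rescaled limits.

\subsection{Profiles and statement of the main results}
Two methods have been used on this kind of question. The first propagates a profile decomposition by (NS). This was done in $\dot H^{1/2}$ in~\cite{G}, in isotropic Besov spaces in~\cite{GKP}, and in $\cB_{1,q}$ in~\cite{BG,BCG}, where the slowly varying solutions of~\cite{CG,CGZ} appear. In~\cite{BG}, lowering the regularity and replacing the fixed vertical direction by a geometric assumption are both left open. The second method uses the compactness of weak solutions~\cite{RS,JS}. D.~Albritton and T.~Barker~\cite{AB} carried it to $B^{-1+3/p}_{p,\infty}$ for $p<\infty$. These spaces contain no nonzero two-dimensional flow.

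\begin{defi}
A \emph{profile} of a sequence $(a_n)$ is a weak limit of $Z_ka_{n_k}$, where $n_k\to\infty$ and the $Z_k$ are zooms. A field $a$ is \emph{planar} if $e\cdot\nabla a=0$ for some unit vector $e$.
\end{defi}

\begin{defi}
For $2\le p\le\infty$ and $\frac1p+\frac1m=\frac12$, the space $E_p$ is defined by the norm
$$
\|a\|_{E_p}=\sup_{x\in\R^3,\ r>0}r^{-\frac1p}\,\|\cH a\|_{L^m((0,r^2);L^p(B_r(x)))}.
$$
\end{defi}

These norms are invariant under zooms and rotations. The scale starts from the Morrey space $E_2$, defined by $\sup_{x,r}r^{-1}\int_{B_r(x)}|a|^2<\infty$, and ends with $E_\infty=B^{-1}_{\infty,2}$. We check in Section~\ref{sec:tools} that $E_p\subset\BMO$ and that, for finite $p$,
\begin{equation}\label{incl}
\begin{gathered}
\cB_{p,q}\subset E_{\max(p,2)}\cap\VMO\quad(q\le1),\qquad B^{-1+\frac3p}_{p,\infty}\subset E_p\quad(p>3),\\
L^2_\h L^\infty_\vv\subset L^\infty_\vv L^2_\h\subset E_2 .
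\end{gathered}
\end{equation}
The space $L^2_\h L^\infty_\vv=L^2(\R^2;L^\infty(\R))$ is singled out in~\cite{BCG} as having the relevant scaling, but it is not treated there. Our first result is the following.

\begin{thm}\label{thm:planar}
Let $2\le p<\infty$, and let $u_0\in\VMO$ be global. Let $(u_{0,n})$ be a sequence in $\cV$ which converges weakly to $u_0$. Assume that $(u_{0,n}-u_0)$ is bounded in $E_p$ and that each of its profiles is planar. Then $(u_{0,n})$ is uniformly global, and $\NS(u_{0,n})\to\NS(u_0)$ in $L^2_{\rm loc}([0,\infty)\times\R^3)$.
\end{thm}

\begin{rmk}\label{rmk:compare}{\rm
For a bounded sequence in $\BMO$, R-convergence means that zero is the only profile of $u_{0,n}-u_0$. This is the same as strong convergence for the norm $\|f\|_{B^{-1}_{\infty,\infty}}=\sup_Z|(e^\Delta Zf)(0)|$. Taken literally, it excludes the sequences $\Phi(x_\h,x_3/n)$, as one sees by translating in $x_3$. The proof in~\cite{BCG} does address such sequences, through the anisotropic oscillation condition of~\cite{BG}. Imposed along all subsequences, that condition on $f_n=u_{0,n}-u_0$ is
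\begin{equation}\label{AO}
\lim_{n\to\infty}\ \sup_{|j-k|\le A}d_{j,k}(f_n)=0\quad\text{for every }A .
\end{equation}
By Lemma~\ref{lem:structure} it forces every profile to be independent of $x_3$. So Theorem~\ref{thm:planar} contains the theorem of~\cite{BCG} under either reading. Lemma~\ref{lem:B1} recovers the solution space used there.}
\end{rmk}

\begin{rmk}{\rm
The direction may change from one profile to another. For example, let $(s,y)$, with $y\in\R^2$, be tubular coordinates around a smooth knot. Let $A(s,y)$ be any smooth field with compact support in $y$, and put $f_n=\curl\big(A(s,ny)\big)$. Then $f_n$ is $O(n)$ and lives in a tube of radius $O(1/n)$, so it is bounded in $E_2$. After a zoom of scale $r_n$ and an extraction, the bounded potential $A(s,ny)$ converges in $L^1_{\rm loc}$. The limit is constant if $nr_n$ tends to $0$ or $\infty$, and is invariant along a tangent to the knot otherwise. Hence $u_0+f_n$ is global for large $n$, for every global $u_0\in\VMO$ and whatever the size of $A$.}
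\end{rmk}

The result has a counterpart for a single field. Define
$$
\beta(a)=\sup_{x\in\R^3,\ t>0}\ \min_{|e|=1}\ t\,\|e\cdot\nabla e^{t\Delta}a\|_{L^\infty(B_{\sqrt t}(x))},
$$
and notice that $\beta(a)\le C\|\partial_3a\|_{B^{-2}_{\infty,\infty}}$.

\begin{cor}\label{cor:beta}
For $2\le p<\infty$ and $M>0$ there is $\e>0$ such that every $a\in\cV$ with $\|a\|_{E_p}\le M$ and $\beta(a)\le\e$ is global, with $\|\NS(a)\|_X\le1/\e$.
\end{cor}

Global existence for data with small $\partial_3a$ is proved in~\cite{LZ,LPZ}, in anisotropic spaces built on $L^2$. The thresholds there are explicit, and ours is not. On the other hand, smallness is required here only in the weakest scaling invariant norm, and in a direction which may depend on the point and on the scale.

In the spaces $\cB_{p,q}$ we can remove every convergence assumption and give a necessary and sufficient condition.

\begin{thm}\label{thm:iff}
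Let $1\le p<\infty$ and $0<q\le1$, and let $(u_{0,n})$ be any sequence of divergence free fields bounded in $\cB_{p,q}$. Then its profiles belong to $\cV$, and it is uniformly global if and only if all its profiles are global.
\end{thm}

Both theorems come from one statement in $\BMO$.

\begin{defi}
A sequence $(a_n)$ is \emph{tight} if it is bounded in $\BMO$ and
$$
\lim_{\tau\to0}\limsup_{n\to\infty}\omega(a_n,\tau)=0,\quad\text{where}\quad
\omega(a,\tau)^2=\sup_{x,r}\frac1{r^3}\int_0^{\tau r^2}\!\!\int_{B_r(x)}|\cH a|^2 .
$$
\end{defi}

H\"older's inequality gives
\begin{equation}\label{Eptight}
\omega(a,\tau)\le C\tau^{\frac1p}\|a\|_{E_p}\qquad(0<\tau\le1),
\end{equation}
so bounded sequences of $E_p$ are tight when $p<\infty$.

\begin{thm}\label{thm:general}
Let $(u_{0,n})$ be a tight sequence in $\cV$. Assume that its profiles belong to $\cV$, and that those which are global are decaying. Then $(u_{0,n})$ is uniformly global if and only if all its profiles are global. In that case, whenever $Z_ku_{0,n_k}\rightharpoonup a$ with $n_k\to\infty$,
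\begin{equation}\label{commute}
Z_k\NS(u_{0,n_k})\to\NS(a)
\end{equation}
in $L^2_{\rm loc}([0,\infty)\times\R^3)$ and locally uniformly in $(0,\infty)\times\R^3$.
\end{thm}

Tightness is necessary for this conclusion (Remark~\ref{rmk:necessary}). Our last theorem shows that neither $p<\infty$ in Theorem~\ref{thm:planar} nor $q\le1$ in Theorem~\ref{thm:iff} can be relaxed, even when all profiles vanish.

\begin{thm}\label{thm:sharp}
{\rm(i)} Let $a$ be a smooth, $2\pi$-periodic, divergence free field of mean zero, and let $T<T^*(a)$. There are divergence free trigonometric polynomials $u_{0,n}$ with
$$
\|u_{0,n}\|_{B^{-1}_{\infty,\infty}}\to0\quad\text{and}\quad\|u_{0,n}\|_{E_\infty}^2\le C\|a\|_{B^{-1}_{\infty,1}},
$$
such that $\NS(u_{0,n})\to\NS(a)$ uniformly on $[\tau,T]\times\R^3$ for every $\tau>0$.

{\rm(ii)} There is a sequence in $\cV$, bounded in $E_\infty$ and hence in $\BMO$, which R-converges to zero and is not uniformly global.

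{\rm(iii)} For each $q>1$ there is a sequence of divergence free Schwartz fields which R-converges to zero, tends to zero in every $\cB_{p,q}$, and is not uniformly global.
\end{thm}

Part (ii) relies on a theorem of S.~Palasek~\cite{P}. What fails in (ii) and (iii) is the uniform bound. We do not decide whether mere global existence survives in those spaces. A counterexample would be a singular solution of (NS).

\section{Structure and main ideas of the proof}\label{sec:structure}

The difficulty in passing to a weak limit lies at time zero. Small scales of the solution may leave behind a Reynolds stress which changes the initial data, as in Theorem~\ref{thm:sharp}. Tightness rules this out for the heat flow. To transfer that information to (NS), we propagate the following property: at every point and scale, the solution is small unless the data is not.

Let $w(y)=(1+|y|)^{-4}$ and $w_r=r^{-3}w(\cdot/r)$. For $T\le1$ we set
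$$
\|u\|_{Y_T}^2=\int_0^T\!\!\int_{\R^3}|u|^2w,\qquad
[a]_{x,r}^2=\|\cH Z_{x,r}a\|_{Y_1}^2=\int_0^{r^2}\!\!\int_{\R^3}|\cH a|^2w_r(\cdot-x).
$$
Covering $\R^3$ by balls of radius $\sqrt T$ or $1$, we find for $R\geq0$
\begin{equation}\label{cover}
\|u1_{|y|\ge R}\|_{Y_T}\le C(1+R)^{-\frac12}\|u\|_{X_T},\qquad\|\cH a\|_{Y_T}\le C\omega(a,T).
\end{equation}
There is an absolute constant $C_0$ such that, for $u,v\in X_T$,
\begin{align}
\|\bB(u,v)\|_{X_T}&\le C_0\|u\|_{X_T}\|v\|_{X_T}&&(T\le\infty),\label{KT}\\
\|\bB(u,v)\|_{Y_T}+\|\bB(v,u)\|_{Y_T}&\le C_0\|u\|_{X_T}\|v\|_{Y_T}&&(T\le1).\label{XY}
\end{align}
The first estimate is that of~\cite{KT}. The second is proved in Lemma~\ref{lem:bilinear}. We fix $\e_0=1/(8C_0)$, and we use the following classical facts.

\smallskip
\noindent{\bf(F1)} If $a$ is divergence free and $\|\cH a\|_{X_T}\le\e_0$, the Picard iteration gives a solution with $\|u\|_{X_T}\le2\|\cH a\|_{X_T}$. It is the only solution with $\|u\|_{X_T}\le2\e_0$. This follows from~\eqref{KT}.

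\smallskip
\noindent{\bf(F2)} Bounded data $a$ have a unique bounded solution for a time at least $c\|a\|_{L^\infty}^{-2}$, and it depends continuously on $a\in L^\infty$. Away from the initial time, all derivatives of a bounded solution are bounded in terms of its supremum (see~\cite[Section~4]{KNSS}). With (F1) this gives a uniqueness criterion. If $T<\infty$, if $u\in X_T$ is a solution with data $a\in\cV$, and if $\|u\|_{X_\tau}\le2\e_0$ for some $\tau>0$, then $u=\NS(a)$ and $T^*(a)>T$.

\smallskip
\noindent{\bf(F3)} Closed balls of $\BMO$ are compact and metrizable for weak convergence. In such a ball, $a_n\rightharpoonup a$ implies that $\cH a_n\to\cH a$ in $C^\infty((0,\infty)\times\R^3)$. In particular $[a_n]_{0,1}\to0$ implies $a_n\rightharpoonup0$.

\smallskip
Tightness is preserved by extractions and by sequences of zooms. By~\eqref{cover} and (F3), if $(a_n)$ is tight and $a_n\rightharpoonup a$, then
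\begin{equation}\label{heatconv}
\cH a_n\to\cH a\ \text{ in }Y_1,\qquad[a_n]_{x,r}\to[a]_{x,r}\ \text{ for all }(x,r).
\end{equation}
The set $\cK$ of profiles of a tight sequence $(a_n)$ is weakly compact and invariant under zooms. Fatou's lemma gives $\omega(a,\tau)\le\limsup_n\omega(a_n,\tau)$ for $a\in\cK$. Hence every sequence in $\cK$ is tight.

\begin{defi}
A solution $u$ with data $a$ is \emph{$K$-controlled on $(0,T)$} if
\begin{equation}\label{control}
N(u;x,r)\le\e_0+K[a]_{x,r}\qquad\text{for all }x\in\R^3\text{ and }r^2<T.
\end{equation}
For $a\in\cV$, let $\kappa(a)$ be the least $K\geq0$ such that $a$ is global and $\NS(a)$ is $K$-controlled on $(0,\infty)$. If there is none, $\kappa(a)=\infty$. For $L<\infty$, let $\cG_L$ be the set of global $a\in\cV$ with $\|\NS(a)\|_X\le L$. We put $\cG_\infty=\cV$.
\end{defi}

Both $\kappa$ and $\cG_L$ are invariant under zooms. By~\eqref{cover}, condition~\eqref{control} implies
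\begin{equation}\label{controlX}
\|u\|_{X_T}\le\e_0+CK\|\cH a\|_{X_T}.
\end{equation}
The first step, and the main analytic one, is that controlled solutions pass to weak limits.

\begin{prop}\label{prop:limit}
Let $(a_n)$ be a tight sequence in $\cV$ with $a_n\rightharpoonup a\in\cV$, and let $0<\tau\le T<\infty$. Assume that $T^*(a_n)>T$, and that the solutions $u_n=\NS(a_n)$ are bounded in $X_T$ and $K$-controlled on $(0,\tau)$. Then $T^*(a)>T$, and $u_n\to\NS(a)$ in $L^2_{\rm loc}([0,T]\times\R^3)$ and locally uniformly in $(0,T]\times\R^3$. In particular
$$
N(u_n;x,r)\to N(\NS(a);x,r)\quad\text{for }r^2\le T.
$$
\end{prop}

Letting $T\to\infty$ and using~\eqref{heatconv} and~\eqref{controlX}, we get two closure properties.

\begin{cor}\label{cor:closed}
Let $(a_n)$ be a tight sequence in $\cV$ with $a_n\rightharpoonup a\in\cV$.

{\rm(a)} If $\kappa(a_n)\le K$ for all $n$, then $\kappa(a)\le K$.

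{\rm(b)} If $a_n\in\cG_L$ and $\NS(a_n)$ is $K$-controlled on $(0,\tau)$, with $K$ and $\tau$ independent of $n$, then $a\in\cG_L$.
\end{cor}

The second step goes back from the profiles to the sequence, by a continuity argument in the scale.

\begin{prop}\label{prop:open}
Let $L\le\infty$, and let $(a_n)$ be a tight sequence in $\cG_L$ whose set of profiles $\cK$ lies in $\cV$. If $\kappa$ is bounded on $\cK\cap\cG_L$, then $\limsup_n\kappa(a_n)<\infty$.
\end{prop}

There may be uncountably many large profiles which are not zooms of one another, and nothing uniform is assumed about their solutions. The third step obtains uniformity from Baire's theorem.

\begin{prop}\label{prop:uniform}
Let $L\le\infty$, and let $\cK\subset\cV$ be the set of profiles of a tight sequence. If every element of $\cK\cap\cG_L$ is decaying, then $\kappa$ is bounded on $\cK\cap\cG_L$.
\end{prop}

The energy structure of (NS) enters only in the last step.

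\begin{prop}\label{prop:decay}
Let $2\le p<\infty$.

{\rm(a)} Every planar divergence free field in $E_p$ belongs to $\cV$ and is decaying.

{\rm(b)} Let $a=\underline a+f$, with $\underline a$ as in {\rm(a)} and $f\in\VMO$ divergence free. If $a$ is global, it is decaying.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If all profiles are global, take $L=\infty$. If the sequence is uniformly global, take $L<\infty$ such that $u_{0,n}\in\cG_L$ for large $n$. In both cases the elements of $\cK\cap\cG_L$ are global, hence decaying. Propositions~\ref{prop:uniform} and~\ref{prop:open} give $K$ such that $\kappa(u_{0,n})\le K$ for large $n$. By~\eqref{controlX} the sequence is uniformly global. If $Z_ku_{0,n_k}\rightharpoonup a$, Proposition~\ref{prop:limit} applies for every $T$. It shows that $a$ is global and that~\eqref{commute} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
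By~\eqref{Eptight} and the density of Schwartz fields, $\omega(u_0,\tau)\to0$ as $\tau\to0$. So $(u_{0,n})$ is tight. Let $a$ be the weak limit of $Z_{x_k,r_k}u_{0,n_k}$. If $(x_k,r_k)$ has a cluster point in $\R^3\times(0,\infty)$, then $a$ is a zoom of $u_0$. It is decaying by Proposition~\ref{prop:decay}(b). Otherwise $Z_{x_k,r_k}u_0\rightharpoonup0$, again by density, and $a$ is a profile of $u_{0,n}-u_0$. It is then planar, it belongs to $E_p$ by Fatou's lemma, and it is decaying by Proposition~\ref{prop:decay}(a). Theorem~\ref{thm:general} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Suppose that $a_n$ is a counterexample for $\e=1/n$, and let $a\in E_p$ be a profile of $(a_n)$. Since $\beta$ is invariant under zooms, (F3) gives a unit vector $e$ such that $e\cdot\nabla e^\Delta a=0$ on $B_1(0)$. By analyticity this holds on $\R^3$, so $a$ is planar. Proposition~\ref{prop:decay}(a) and Theorem~\ref{thm:general} show that $(a_n)$ is uniformly global, a contradiction.
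\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By~\eqref{incl} and~\eqref{Eptight} the sequence lies in $\cV$ and is tight. By Lemma~\ref{lem:structure} its profiles have the form considered in Proposition~\ref{prop:decay}(b). So Theorem~\ref{thm:general} applies.
\end{proof}

\begin{rmk}\label{rmk:necessary}{\rm
A uniformly global sequence which satisfies~\eqref{commute} is tight. Indeed $\cH u_{0,n}=u_n+\bB(u_n,u_n)$, where $u_n=\NS(u_{0,n})$. So the data are bounded in $\BMO$, and~\eqref{XY} gives $\|\cH Zu_{0,n}\|_{Y_\tau}\le C\|Zu_n\|_{Y_\tau}$ for all zooms $Z$. Let $n_k\to\infty$ and $\tau_k\to0$. By~\eqref{commute} and~\eqref{cover}, any sequence $Z_ku_{n_k}$ is relatively compact in $Y_1$. Hence $\|Z_ku_{n_k}\|_{Y_{\tau_k}}\to0$.}
\end{rmk}

Proposition~\ref{prop:limit} is proved in Section~\ref{sec:limit}, Propositions~\ref{prop:open} and~\ref{prop:uniform} in Section~\ref{sec:uniform}, and Proposition~\ref{prop:decay} in Section~\ref{sec:decay}. Section~\ref{sec:sharp} contains the counterexamples. The bilinear estimate and the facts about function spaces are gathered in Section~\ref{sec:tools}.

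\section{Weak limits of controlled solutions: proof of Proposition~\ref{prop:limit}}\label{sec:limit}

\subsection{A linear bound for large solutions}
The next lemma removes the constant $\e_0$ from~\eqref{control}. Its proof is a stopping time argument, of a kind familiar in the theory of Carleson measures.

\begin{lem}\label{lem:domination}
Let $\|a\|_{\BMO}\le M$ and $T\le1$. If a solution $u$ with data $a$ is $K$-controlled on $(0,T)$, then
$$
\|u\|_{Y_T}\le C(K,M)\|\cH a\|_{Y_T}.
$$
\end{lem}

\begin{proof}
By~\eqref{controlX} we have $\|u\|_{X_T}\le A:=\e_0+CKM$. Call a ball $B_r(x)$ \emph{bad} if $r^2<T$ and $K[a]_{x,r}>\e_0$. Let $\Omega$ be the union of the boxes $Q_r(x)$ over all bad balls. We write $u=g+b$, with $b=u1_\Omega$.

If $B_r(x)$ is not bad, then $N(g;x,r)\le N(u;x,r)\le2\e_0$. If it is bad, so is $B_{r'}(x)$ for some $r'>r$, because $[a]_{x,r}$ is continuous in $r$. Then $N(g;x,r)=0$. Thus
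\begin{equation}\label{good}
\|g\|_{X_T}\le2\e_0 .
\end{equation}

We turn to $b$. Vitali's lemma gives disjoint bad balls $B_i=B_{r_i}(x_i)$ such that each bad ball lies in some $B_{5r_i}(x_i)$. Then $\Omega\subset\bigcup_iQ_{5r_i}(x_i)$. The weight $w$ is comparable to a constant on balls of radius at most $5$. Therefore
\begin{equation}\label{bad}
\|b\|_{Y_T}^2\le CA^2\sum_i\int_{B_i}w .
\end{equation}
Put $F=\int_0^T|\cH a|^2dt$ and $F^*=\sup_{r\le1}w_r*F$. For $z\in B_i$,
$$
\e_0^2<K^2(w_{r_i}*F)(x_i)\le16K^2(w_{r_i}*F)(z)\le16K^2F^*(z).
$$
We claim that for all $\lambda>0$
\begin{equation}\label{weaktype}
\int_{\{F^*>\lambda\}}w\le\frac C\lambda\int Fw .
\end{equation}
For $r\le1\le|y|$ we have $w_r(y)\le16w(y)$. So on a unit cube $I$,
$$
F^*\le C\mathcal M(F1_{3I})+16\,w*F,
$$
where $\mathcal M$ is the Hardy-Littlewood maximal operator. For the first term we use the weak type $(1,1)$ inequality and sum over a tiling by unit cubes. For the second we use Chebyshev's inequality and $w*w\le Cw$. This proves~\eqref{weaktype}. With~\eqref{bad} it yields $\|b\|_{Y_T}\le CAK\|\cH a\|_{Y_T}$.

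Finally $u=\cH a-\bB(g,u)-\bB(b,u)$. We apply~\eqref{XY}, measuring $g$ in $X_T$ and $b$ in $Y_T$. By~\eqref{good},
$$
\|u\|_{Y_T}\le\|\cH a\|_{Y_T}+\tfrac14\|u\|_{Y_T}+CA^2K\|\cH a\|_{Y_T}.
$$
Since $\|u\|_{Y_T}$ is finite, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:limit}}
After a zoom we may take $T=1$. By (F2), a subsequence of $(u_n)$ converges locally uniformly in $(0,1]\times\R^3$ to some $u\in X_1$. For $\sigma\le\tau$, Lemma~\ref{lem:domination} and~\eqref{cover} give $\|u_n\|_{Y_\sigma}\le C\omega(a_n,\sigma)$, with $C$ independent of $n$ and $\sigma$. Tightness controls the small times, and~\eqref{cover} the large values of $|y|$. Hence $u_n\to u$ in $Y_1$. By~\eqref{XY},
$$
\bB(u_n,u_n)-\bB(u,u)=\bB(u_n,u_n-u)+\bB(u_n-u,u)\to0\quad\text{in }Y_1 .
$$
Together with~\eqref{heatconv}, this shows that $u$ is a solution with data $a$, and that it is $K$-controlled on $(0,\tau)$. As $a\in\cV$, inequality~\eqref{controlX} gives $\|u\|_{X_\sigma}\le2\e_0$ for small $\sigma$. By (F2), $u=\NS(a)$ and $T^*(a)>1$. The limit does not depend on the subsequence, so the whole sequence converges. \qed

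\section{Uniform control: proof of Propositions~\ref{prop:open} and~\ref{prop:uniform}}\label{sec:uniform}

\subsection{From the profiles to the sequence}
Under the assumptions of Proposition~\ref{prop:open}, we first show that for some $K$
\begin{equation}\label{improved}
N(\NS(b);0,1)\le\tfrac12\e_0+K[b]_{0,1}\qquad\text{for all }b\in\cK\cap\cG_L .
\end{equation}
Otherwise some $b_j\in\cK\cap\cG_L$ violates~\eqref{improved} with $K=j$. Since $\kappa(b_j)$ is bounded, so is the left-hand side. Hence $[b_j]_{0,1}\to0$ and $b_j\rightharpoonup0$. Proposition~\ref{prop:limit} gives $N(\NS(b_j);0,1)\to0$, which is absurd.

With this $K$, suppose that $\kappa(a_n)>K$ along a subsequence. Let $u_n=\NS(a_n)$, and for $r^2<T^*(a_n)$ put
$$
\varphi_n(r)=\sup_{x\in\R^3}\big(N(u_n;x,r)-K[a_n]_{x,r}\big).
$$
This function is continuous, because both terms are continuous in $r$ uniformly in $x$. For the integral over $Q_r(x)$, note that the times $t<\sigma$ contribute at most $Cr^3\|u_n\|_{X_\sigma}^2$, which is small with $\sigma$, while $u_n$ is bounded at later times. For the other terms use (F2), the boundedness of $\cH a_n$ at positive times, and the uniform convergence of $w_{r'}/w_r$ to $1$ as $r'\to r$.

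We have $\varphi_n(r)<\e_0$ for small $r$. If this held for all $r^2<T^*(a_n)$, then~\eqref{controlX} and (F2) would give $T^*(a_n)=\infty$ and $\kappa(a_n)\le K$. So there is a first $r_n$ with $\varphi_n(r_n)=\e_0$. Choose $x_n$ such that
$$
N(u_n;x_n,r_n)\ge\tfrac34\e_0+K[a_n]_{x_n,r_n}.
$$
The solutions $Z_{x_n,r_n}u_n$ are $K$-controlled on $(0,1)$. After an extraction their data converge weakly to some $b\in\cK$, and $b\in\cG_L$ by Corollary~\ref{cor:closed}(b). Proposition~\ref{prop:limit} and~\eqref{heatconv} give
$$
N(\NS(b);0,1)\ge\tfrac34\e_0+K[b]_{0,1}.
$$
This contradicts~\eqref{improved} and proves Proposition~\ref{prop:open}. \qed

\subsection{Uniformity over the profiles}
We now prove Proposition~\ref{prop:uniform}. Define $\psi=\kappa$ on $\cK\cap\cG_L$ and $\psi=0$ on $\cK\setminus\cG_L$. This function is invariant under zooms, and we must show that it is bounded.

\smallskip
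\noindent\emph{Step 1: $\psi$ is finite.} Let $a\in\cK$ be decaying, so that $u=\NS(a)\in X$. If $\kappa(a)=\infty$, there are zooms $Z_j=Z_{x_j,r_j}$ such that
$$
N(Z_ju;0,1)>\e_0+j[Z_ja]_{0,1}.
$$
Then $Z_ja\rightharpoonup0$. Since $a$ is decaying, $(r_j)$ is bounded. So there is $\tau\in(0,1)$ such that $\|Z_ju\|_{X_\tau}\le\e_0$ for all $j$. Proposition~\ref{prop:limit} gives $N(Z_ju;0,1)\to0$, a contradiction.

\smallskip
\noindent\emph{Step 2: $\cK$ is a countable union of closed sets on each of which $\psi$ is bounded.} The sets $\cK\cap\{\kappa\le j\}$ are closed by Corollary~\ref{cor:closed}(a), and they cover $\cK\cap\cG_L$ by Step~1. The sets
$$
A_j=\big\{a\in\cK\ :\ \|\cH a\|_{X_{1/j}}\le\e_0/2\big\}
$$
are closed by Fatou's lemma, and they cover $\cK$ because $\cK\subset\cV$. For $a\in A_j$, the solution $\NS(a)$ is $0$-controlled on $(0,1/j)$ by (F1). So $A_j\cap\cG_L$ is closed by Corollary~\ref{cor:closed}(b). Thus $A_j\setminus\cG_L$ is open in the compact metric space $A_j$. It is therefore a countable union of closed sets, and $\psi$ vanishes on them.

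\smallskip
\noindent\emph{Step 3: conclusion.} Suppose that $\psi$ is unbounded. Let $(O_j)_{j\ge1}$ be a basis of open sets of $\cK$. Let $\widetilde O_j$ be the union of the images of $O_j$ under all zooms; it is open and invariant. Set $F_0=\cK$ and
$$
F_j=\begin{cases}F_{j-1}\setminus\widetilde O_j&\text{if $\psi$ is unbounded on this set,}\\ F_{j-1}&\text{otherwise.}\end{cases}
$$
These sets are closed, invariant and decreasing, and $\psi$ is unbounded on each of them. Choose $b_j\in F_j$ with $\psi(b_j)\ge j$. The sequence $(b_j)$ is tight and lies in $\cG_L$, and its profiles lie in $F=\bigcap_jF_j$. Since $\kappa(b_j)\to\infty$, Proposition~\ref{prop:open} shows that $\psi$ is unbounded on $F$.

By Step~2 and Baire's theorem, there is $j$ such that $F\cap O_j$ is not empty and $\psi$ is bounded on it. By invariance, $\psi$ is bounded on $F\cap\widetilde O_j$. As $F$ meets $O_j$, the second alternative occurred at stage $j$. So $\psi$ is also bounded on $F_{j-1}\setminus\widetilde O_j$. Hence $\psi$ is bounded on $F$, a contradiction. \qed

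\section{Behaviour at large scales: proof of Proposition~\ref{prop:decay}}\label{sec:decay}

We split the data into a small part and a part of finite energy. The method is due to C.~Calder\'on~\cite{C}, and we follow its use in~\cite{GP,GIP,ADT}. When $d=2$ below, the fields have three components and do not depend on $x_3$.

\begin{lem}\label{lem:energy}
Let $d\in\{2,3\}$, and let $a,a'\in\cV$ with $a-a'\in L^2(\R^d)$. Put $u=\NS(a)$, $z=\NS(a')$ and $v=u-z$. For $T<\min(T^*(a),T^*(a'))$, the field $v$ belongs to $L^2((0,T)\times\R^d)$ and to $C((0,T];L^2)$, and on $(0,T]$
\begin{equation}\label{energy}
\frac12\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=\int_{\R^d}(v\cdot\nabla v)\cdot z .
\end{equation}
\end{lem}

\begin{proof}
We have $v=\cH(a-a')-\bB(u,v)-\bB(v,z)$. By~\eqref{KT} and~\eqref{XL2} below, for small $\tau$ the map $v\mapsto\bB(u,v)+\bB(v,z)$ is a contraction of both $X_\tau$ and $X_\tau\cap L^2((0,\tau)\times\R^d)$. So $v$ belongs to the latter space, and $v(t_0)\in L^2$ for almost every $t_0<\tau$. On $[t_0,T]$, the field $v$ solves the linear system $\partial_tv-\Delta v+\PP(u\cdot\nabla v+v\cdot\nabla z)=0$, whose coefficients are smooth and bounded. This system propagates $L^2\cap L^\infty$, and~\eqref{energy} is its energy identity.
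\end{proof}

We shall also restart a solution $u=\NS(a)$ at a time $s>0$. By (F1) and (F2), if $\|\cH u(s)\|_{X_T}\le\e_0$ with $T<\infty$, then
\begin{equation}\label{restart}
T^*(a)>s+T\quad\text{and}\quad\sqrt t\,\|u(s+t)\|_{L^\infty}\le2\|\cH u(s)\|_{X_T}\ \text{ for }t<T.
\end{equation}

\subsection{Planar flows}
Let $a$ be as in (a). After a rotation, $\partial_3a=0$. In this paragraph the Lebesgue spaces are taken on $\R^2$, and $S_T=L^m((0,T);L^p)$. Letting $r\to\infty$ in the definition of $E_p$ gives $\cH a\in S_\infty$. If $p=2$, this means that $a\in L^2$, and then $\cH a\in L^4(\R^+;L^4)$. So we may assume that $2<p,m<\infty$.

For fields independent of $x_3$, H\"older's inequality and the $L^p$-$L^\infty$ bound for the heat flow give
\begin{gather}
r^{-\frac32}\|F\|_{L^2((0,\theta r^2)\times B_r(x))}\le C\theta^{\frac1p}\|F\|_{S_{\theta r^2}},\label{holder}\\
\|\cH f\|_{X_T}\le C\|\cH f\|_{S_T}\le CT^{\frac1m}\|f\|_{L^p}.\label{SX}
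\end{gather}
In particular $a\in\cV$. Moreover $\|e^{t\Delta}\PP\dive F\|_{L^p}\le Ct^{-1+1/m}\|F\|_{L^{p/2}}$. By the Hardy-Littlewood-Sobolev inequality, $\bB$ is bounded on $S_T$, uniformly in $T$. The Picard iteration then shows that $u=\NS(a)\in S_\tau$ for small $\tau$.

The condition $\cH a\in S_\infty$ means that $a\in B^{-2/m}_{p,m}(\R^2)$. Schwartz fields are dense in that space, and $\PP$ is bounded on it. So there is a divergence free $a'$ such that $a-a'\in L^2$ and $\cH a'$ is as small as we wish in $S_\infty$. Then $z=\NS(a')$ is global and belongs to $S_\infty$. By the Gagliardo-Nirenberg inequality, the right-hand side of~\eqref{energy} is at most
$$
C\|z\|_{L^p}\|v\|_{L^2}^{\frac2m}\|\nabla v\|_{L^2}^{2-\frac2m}\le\tfrac12\|\nabla v\|_{L^2}^2+C\|z\|_{L^p}^m\|v\|_{L^2}^2 .
$$
Gronwall's lemma shows that $v\in L^\infty L^2\cap L^2\dot H^1\subset L^mL^p$ on $(\tau,T^*(a))$. Hence $u\in S_{T^*(a)}$. If $T^*(a)$ were finite, \eqref{restart} and~\eqref{SX} would give $\|u(s)\|_{L^p}^m\ge c/(T^*(a)-s)$, which is not integrable. So $a$ is global.

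For each $t$ there is $s\in(t/4,t/2)$ with $t\|u(s)\|_{L^p}^m\le4\int_{t/4}^\infty\|u\|_{L^p}^m$. By~\eqref{restart} and~\eqref{SX}, $\sqrt t\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$. Finally, for $T<r^2$, inequality~\eqref{holder} gives
$$
r^{-\frac32}\|u\|_{L^2(Q_r(x))}\le C(T/r^2)^{\frac1p}\|u\|_{S_\infty}+C\|u1_{t>T}\|_{S_\infty}.
$$
Letting $r$ and then $T$ tend to infinity proves (a).

\subsection{Three-dimensional perturbations}
Let $a=\underline a+f$ be as in (b), and let $u=\NS(a)$. Since $\PP$ is bounded on $\BMO$, there are divergence free fields $f_n\in\VMO$ with $f-f_n\in L^2(\R^3)$ and $\|f_n\|_{\BMO}\to0$.

The sequence $(\underline a+f_n)$ and the constant sequence $(\underline a)$ are tight. Their profiles are planar fields of $E_p$, so Theorem~\ref{thm:general} applies to both, by (a). For any zooms $Z_n$, it follows from~\eqref{commute} that $Z_n\NS(\underline a+f_n)$ and $Z_n\NS(\underline a)$ have the same limit along any subsequence on which $Z_n\underline a$ converges weakly. Therefore $\|\NS(\underline a+f_n)-\NS(\underline a)\|_X\to0$.

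Fix a small $\eta\in(0,1/2)$. For $n$ large enough, $z=\NS(\underline a+f_n)$ is global and satisfies $\sup_xN(z;x,r)\le\eta$ for all large $r$. With $v=u-z$, identity~\eqref{energy} gives
$$
\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\le\|z\|_{L^\infty}^2\|v\|_{L^2}^2 .
$$
Since $\|z(t)\|_{L^\infty}^2\le1/(4t)$ for large $t$, there is $A$ such that
$$
\|v(t)\|_{L^2}^2+\int_1^t\|\nabla v\|_{L^2}^2\le At^{\frac14}\qquad(t\ge1).
$$
On the one hand, this implies $r^{-3}\iint_{Q_r(x)}|v|^2=O(r^{-1/2})$, uniformly in $x$. On the other hand, for $t\ge4$ there is $s\in(t/4,t/2)$ with
$$
\|v(s)\|_{L^3}^2\le C\|v(s)\|_{L^2}\|\nabla v(s)\|_{L^2}\le CAt^{-\frac14}.
$$
For large $t$ we obtain $\|\cH u(s)\|_{X_t}\le C\|v(s)\|_{L^3}+C\sqrt t\|z(s)\|_{L^\infty}\le C\eta$. Then~\eqref{restart} gives $\sqrt t\|u(t)\|_{L^\infty}\le C\eta$. Altogether $\limsup_{r\to\infty}\sup_xN(u;x,r)\le C\eta$. As $\eta$ is arbitrary, $a$ is decaying. \qed

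\section{Counterexamples: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The transfer from many high frequencies to a low one is the mechanism of J.~Bourgain and N.~Pavlovi\'c~\cite{BP}; see also~\cite{Ge}. Prescribing its outcome by a decomposition into matrices of rank one is done in~\cite{CP,P}. Combining the two ideas is suggested in~\cite{P}. Until the proof of (iii), all data are real, smooth, $2\pi$-periodic, divergence free and of mean zero.

\subsection{One oscillation}
Let $c$ be a scalar trigonometric polynomial, $\xi\in\ZZ^3\setminus\{0\}$, $\zeta\in\R^3$ and $e=\xi\times\zeta$. For large integers $\lambda$, set
$$
W_\lambda=\curl\big(c\,\zeta\sin(\lambda\xi\cdot x)\big),\qquad D=-\frac1{4|\xi|^2}\PP\dive(c^2e\otimes e).
$$
The field $W_\lambda$ is a finite sum of modes. They have frequencies $\sigma\lambda\xi+k$ and amplitudes $\frac12\widehat c_k(\lambda e+\sigma k\times\zeta)$, where $\sigma=\pm1$ and $k$ is a frequency of $c$. Hence, for large $\lambda$,
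\begin{equation}\label{Wbound}
\|\cH W_\lambda(t)\|_{L^\infty}\le\big(\lambda|e|\,\|c\|_{L^\infty}+O(1)\big)\exp(-\lambda^2t/2).
\end{equation}

\begin{lem}\label{lem:oscillation}
There is $\e_1>0$ with the following property. If $|e|\,\|c\|_{L^\infty}\le\e_1$, then for any data $b$ and any $0<\tau<T<T^*(b+D)$,
$$
\NS(b+W_\lambda)\to\NS(b+D)\quad\text{uniformly on }[\tau,T]\times\R^3\text{ as }\lambda\to\infty .
$$
\end{lem}

\begin{proof}
Call a family of fields \emph{negligible} if it is uniformly bounded on $(0,T]\times\R^3$ and tends to zero uniformly on $[t_0,T]\times\R^3$ for each $t_0>0$. Such a family tends to zero in $X_T$.

We first show that $\bB(\cH W_\lambda,\cH W_\lambda)+\cH D$ is negligible. Consider two modes, with frequencies $\nu,\nu'$, amplitudes $A,A'$ and signs $\sigma,\sigma'$, and put $\theta=\nu+\nu'$. Their contribution to the bilinear term is
$$
i(A\cdot\theta)\,\PP\big(A'\exp(i\theta\cdot x)\big)\,J(t),\quad
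J(t)=\int_0^t\exp\big(-(t-s)|\theta|^2-s|\nu|^2-s|\nu'|^2\big)ds .
$$
Since $e\cdot\xi=0$, we have $|A\cdot\theta|\,|A'|=O(\lambda^2)$. As $J=O(\lambda^{-2})$, the contribution is bounded. If $\sigma=\sigma'$, then $J(t)\le t\exp(-\lambda^2t)$ and it is negligible. If $\sigma=-\sigma'$, then $\theta=k+k'$, and uniformly for $t\ge t_0$
$$
\lambda^2J(t)\to\frac{\exp(-t|\theta|^2)}{2|\xi|^2},\qquad\lambda^{-2}(A\cdot\theta)A'\to\tfrac14\widehat c_k\widehat c_{k'}(e\cdot\theta)e .
$$
Summing over $\sigma$, $k$ and $k'$, we get the limit $-\cH D$.

Let $\widetilde u=\NS(b+D)$ and $u^{\rm app}=\widetilde u+\cH W_\lambda$. By~\eqref{Wbound}, the terms $\bB(\widetilde u,\cH W_\lambda)$ and $\bB(\cH W_\lambda,\widetilde u)$ are bounded by
$$
C\int_0^t(t-s)^{-\frac12}\lambda\exp(-\lambda^2s/2)\,ds\le C\min\big(1,(\lambda\sqrt t)^{-1}\big).
$$
So the error $R_\lambda=u^{\rm app}-\cH(b+W_\lambda)+\bB(u^{\rm app},u^{\rm app})$ is negligible.

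For $\e_1$ small and $\lambda$ large, \eqref{Wbound} gives $\|\cH W_\lambda\|_X\le\e_0/2$. So there is $t_1\in(0,\tau)$, independent of $\lambda$, such that $\cH(b+W_\lambda)$ and $u^{\rm app}$ have norm at most $\e_0$ in $X_{t_1}$. By (F1) and~\eqref{KT},
$$
\|\NS(b+W_\lambda)-u^{\rm app}\|_{X_{t_1}}\le2\|R_\lambda\|_{X_{t_1}}\to0 .
$$
Thus $\NS(b+W_\lambda)(t_1/2)\to\widetilde u(t_1/2)$ in $L^\infty$, and (F2) ends the proof.
\end{proof}

\subsection{Proof of (i) and (ii)}
We may assume that $a\ne0$. The symmetric matrix $S=\nabla\Delta^{-1}a+{}^t\nabla\Delta^{-1}a$ satisfies $\dive S=a$ and $\|S\|_{L^\infty}\le C\|a\|_{B^{-1}_{\infty,1}}$. Let $(\be_i)$ be the canonical basis, and let $e_1,\dots,e_6$ be the vectors $\be_i$ and $\be_i+\be_{i'}$ with $i<i'$. Write $e_j=\xi_j\times\zeta_j$ with $\xi_j\in\ZZ^3$. The matrices $e_j\otimes e_j$ form a basis of the symmetric matrices, so $S=\sum_js_j\,e_j\otimes e_j$. Put
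$$
A^2=2\max_j\|s_j\|_{L^\infty},\qquad c_j=2|\xi_j|(A^2-s_j)^{\frac12}.
$$
Constant matrices have no divergence. Hence the fields $D_j$ associated with $(c_j,\xi_j,\zeta_j)$ add up to $a$.

Fix a large $n$. We replace the $c_j$ by trigonometric polynomials so close to them in $C^2$ that the solution with data $\sum_jD_j$ changes by at most $1/n$ on $[0,T]\times\R^3$. These data are the sum of $6n$ terms $D_j/n$, associated with the amplitudes $c_j/\sqrt n$. We replace the terms one after the other by the corresponding oscillations $W_{\lambda_i}$. At each stage we apply Lemma~\ref{lem:oscillation}, with $b$ the sum of all the other terms. We choose $\lambda_i\ge2\lambda_{i-1}$ so large that the solution lives beyond $T$ and changes by at most $n^{-2}$ on $[1/n,T]\times\R^3$.

Let $u_{0,n}=\sum_iW_{\lambda_i}$ be the final data. Then $|\NS(u_{0,n})-\NS(a)|\le7/n$ on $[1/n,T]\times\R^3$. If the $\lambda_i$ were taken large enough, \eqref{Wbound} gives
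$$
\|\cH u_{0,n}(t)\|_{L^\infty}\le\frac{CA}{\sqrt n}\sum_{i=1}^{6n}\lambda_i\exp(-\lambda_i^2t/2).
$$
By lacunarity, $\sup_t\sqrt t\|\cH u_{0,n}(t)\|_{L^\infty}\le CA/\sqrt n$ and
$$
\|u_{0,n}\|_{E_\infty}^2\le\frac{CA^2}n\sum_{i,i'}\frac{\lambda_i\lambda_{i'}}{\lambda_i^2+\lambda_{i'}^2}\le CA^2 .
$$
This proves (i).

By~\cite[Theorem~1.1]{P}, there are global smooth periodic data $a_k$, bounded in $B^{-1}_{\infty,1}$, such that $\|\NS(a_k)(1)\|_{L^\infty}\ge k$. Part (i) provides $u_{0,k}$, bounded in $E_\infty$, with $\|u_{0,k}\|_{B^{-1}_{\infty,\infty}}\le1/k$ and $\|\NS(u_{0,k})(1)\|_{L^\infty}\ge k-1$. This proves (ii).

\subsection{Proof of (iii)}
Fix $k\ge1$. We apply the construction above to a large multiple $a$ of $\sin(x_1)\be_2$, for which $\NS(a)=\exp(-t)a$. Only the three horizontal vectors $e_j$ are needed. We can take $\zeta_j=\be_3$, $\xi_j$ horizontal, and $c_j$ independent of $x_3$. We obtain a trigonometric polynomial $\phi(x_\h)$ of mean zero such that $g=\curl(\phi\,\be_3)$ satisfies
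$$
\|g\|_{B^{-1}_{\infty,\infty}}\le1/k,\qquad T^*(g)>1,\qquad\|\NS(g)\|_{X_1}>k .
$$
Let $\rho$ be a real Schwartz function on $\R^2$ with compact spectrum and $\rho(0)=1$. Put
$$
g_R=\curl\big(\rho(x_\h/R)\phi(x_\h)\be_3\big),\qquad\chi_J(x_3)=\frac1J\sum_{j=J+1}^{2J}\exp(-4^{-j}x_3^2).
$$
We have $g_R\in B^1_{1,q}(\R^2)$. The Gaussian belongs to $B^1_{1,1}(\R)$, so Young's inequality for series gives $\|\chi_J\|_{B^1_{1,q}(\R)}\le CJ^{1/q-1}$. As $q>1$, we can choose $J\ge R$ such that $f_R=g_R\chi_J$ has norm at most $1/k$ in $\cB_{1,q}$. This space embeds in every $\cB_{p,q}$. The field $f_R$ is in the Schwartz class, and it is divergence free because $g_R$ is horizontal.

For large $R$, a computation on each mode gives $\cH g_R=\rho(x_\h/R)\cH g+O(R^{-1}\exp(-t/2))$. Also $\cH f_R=\cH g_R\,\cH\chi_J$ and $0\le\cH\chi_J\le1$. Hence $\|f_R\|_{B^{-1}_{\infty,\infty}}\le C/k$ for large $R$.

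As $R\to\infty$, the fields $f_R$ are uniformly bounded and tend to $g$ locally uniformly. Suppose that $f_R\in\cG_k$ along a sequence $R\to\infty$. By (F2), the solutions are uniformly bounded on $(0,1)\times\R^3$, and a subsequence converges locally uniformly. By dominated convergence the limit is a bounded solution with data $g$, so it is $\NS(g)$. But its norm in $X_1$ is at most $k$, a contradiction. So $f_R\notin\cG_k$ for large $R$, and we take $u_{0,k}=f_R$. \qed

\section{Some results on the function spaces}\label{sec:tools}

\subsection{The bilinear estimate}
The following lemma is a variant of the estimate of~\cite{KT}. Related arguments based on duality and Carleson measures are found in~\cite{AF}.

\begin{lem}\label{lem:bilinear}
Let $u,v\in X_T$ and $d\in\{2,3\}$, the fields being independent of $x_3$ if $d=2$. Then, with norms in $L^2((0,T)\times\R^d)$,
\begin{equation}\label{XL2}
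\|\bB(u,v)\|_{L^2}+\|\bB(v,u)\|_{L^2}\le C\|u\|_{X_T}\|v\|_{L^2}.
\end{equation}
Moreover~\eqref{XY} holds.
\end{lem}

\begin{proof}
We extend $u$ and $v$ by zero for $t\ge T$. By a covering argument, $\|u\|_X\le C\|u\|_{X_T}$. For a test field $g$ on $(0,\infty)\times\R^d$, put
$$
G(s)=\int_s^\infty\nabla e^{(t-s)\Delta}\PP g(t)\,dt .
$$
The scalar products of $g$ with $\bB(u,v)$ and $\bB(v,u)$ are bounded by $\iint|u||v||G|$. So~\eqref{XL2} follows from
\begin{equation}\label{dual}
\iint|u|^2|G|^2\le C\|u\|_X^2\|g\|_{L^2}^2 .
\end{equation}
Write $G(s)=e^{s\Delta}G(0)+H(s)$. Fix a frequency $\xi\ne0$, and set $\mu=|\xi|^2$, $\gamma(t)=\widehat{\PP g}(t,\xi)$ and
$$
f(s)=\sqrt\mu\int_s^\infty e^{-\mu(t-s)}\gamma(t)\,dt,\qquad h(s)=f(s)-e^{-\mu s}f(0).
$$
Then $|\widehat G|=|f|$ and $|\widehat H|=|h|$. With norms in $L^2(\R^+)$, we have $|f(0)|\le\|\gamma\|$, $\|f\|\le\mu^{-1/2}\|\gamma\|$ and $f'=\mu f-\sqrt\mu\,\gamma$. Hence $\|h\|\le2\mu^{-1/2}\|\gamma\|$ and $\|h'\|\le3\mu^{1/2}\|\gamma\|$. Since $h(0)=0$, Hardy's inequality gives
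$$
\int_0^\infty|h|^2\,\frac{ds}s\le2\|h\|\,\|h'\|\le12\|\gamma\|^2 .
$$
Integrating in $\xi$, we get $\|G(0)\|_{L^2}^2+\iint s^{-1}|H|^2\le13\|g\|_{L^2}^2$. The contribution of $H$ to~\eqref{dual} is now controlled by $|u(s)|^2\le\|u\|_X^2/s$. For the other term we use Carleson's embedding theorem (see~\cite[Chapter~II]{S}):
$$
\iint|u|^2|e^{s\Delta}G(0)|^2\le C\|u\|_X^2\|G(0)\|_{L^2}^2 .
$$
This proves~\eqref{dual}.

Now let $d=3$ and $T\le1$. For $k\in\ZZ^3$, let $I_k=(0,T)\times(k+[0,1)^3)$ and $v_k=\|v\|_{L^2(I_k)}$. We have
$$
\|\bB(u,v1_{I_l})\|_{L^2(I_k)}\le C\|u\|_{X_T}\,w(k-l)\,v_l .
$$
For equal or adjacent cubes this is~\eqref{XL2}. For the others it follows from the Cauchy-Schwarz inequality, because the kernel of $e^{t\Delta}\PP\dive$ is bounded by $C(\sqrt t+|x|)^{-4}$ (see~\cite{KT}). Since $w$ is summable and $\sum_kw(k)w(k-l)\le Cw(l)$,
$$
\|\bB(u,v)\|_{Y_T}^2\le C\|u\|_{X_T}^2\sum_{k,l}w(k)w(k-l)v_l^2\le C\|u\|_{X_T}^2\|v\|_{Y_T}^2 .
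$$
The same argument applies to $\bB(v,u)$.
\end{proof}

\subsection{Embeddings and profiles in anisotropic spaces}
The norm of $\BMO$ is equivalent to $\omega(\cdot,1)$, see~\cite{KT}. So~\eqref{Eptight} gives $E_p\subset\BMO$. Let us prove~\eqref{incl}. If $a\in B^{-1+3/p}_{p,\infty}$ with $3<p<\infty$, then $\|\cH a(t)\|_{L^p}\le Ct^{-\frac1m+\frac1{2p}}$, and $a\in E_p$ by integration. Next,
$$
\|a\|_{E_p}\le2^{\frac1p}\|\cH a\|_{L^m(\R^+;L^\infty_\vv L^p_\h)},
$$
which gives $L^\infty_\vv L^2_\h\subset E_2$. The spaces $\cB_{p,q}$ increase with $p$ and $q$, so it remains to treat $\cB_{p,1}$ with $2\le p<\infty$. By Bernstein's inequality,
$$
\|e^{t\Delta}\Delta_k^\h\Delta_j^\vv f\|_{L^\infty_\vv L^p_\h}\le C\exp(-c4^kt)\,2^{\frac{2k}m}d_{j,k}(f).
$$
Hence $\|\Delta_k^\h\Delta_j^\vv f\|_{E_p}\le Cd_{j,k}(f)$, and the series of the blocks converges in $E_p$. Each block belongs to $B^{-1+3/p}_{p,1}\subset\VMO$. This proves~\eqref{incl}.

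\begin{lem}\label{lem:structure}
Let $p<\infty$ and $q\le1$, and let $a$ be a profile of a divergence free sequence $(f_n)$ bounded in $\cB_{p,q}$. Then $a=\underline a+f$, where both terms are divergence free, $f\in\cB_{p,1}$, $\underline a\in E_{\max(p,2)}$ and $\partial_3\underline a=0$. If~\eqref{AO} holds, then $f=0$.
\end{lem}

\begin{proof}
If $2^l\le r<2^{l+1}$, then $d_{j,k}(Z_{x,r}f_n)$ is bounded by a constant times the sum of the $d_{j'-l,k'-l}(f_n)$ with $|j'-j|,|k'-k|\le3$. So both the bound in $\cB_{p,1}$ and condition~\eqref{AO} are preserved by zooms, and we may assume that $f_n\rightharpoonup a$.

We have $d_{j,k}(a)\le\liminf_nd_{j,k}(f_n)$. Therefore $f=\sum_{j,k}\Delta_k^\h\Delta_j^\vv a$ belongs to $\cB_{p,1}$, and it vanishes under~\eqref{AO}. The field $\underline a=a-f$ belongs to $E_{\max(p,2)}$, and all its blocks $\Delta_k^\h\Delta_j^\vv\underline a$ are zero.

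Let $S_k^\h$ be the horizontal truncation to frequencies below $2^k$. Bernstein's inequality gives $\|S_k^\h f_n\|_{L^\infty}+\|S_k^\h f\|_{L^\infty}\le C2^k$, so $\|S_k^\h\underline a\|_{L^\infty}\le C2^k$. Thus $\underline a=\sum_k\Delta_k^\h\underline a$. Each term is bounded and has its spectrum in $\{\xi_3=0\}$, so it does not depend on $x_3$.
\end{proof}

The solutions of~\cite{BCG} belong to $L^2(\R^+;\cB^1)$, where $\cB^1\subset L^\infty$ has norm $\sum_{j,k}2^{k+j/2}\|\Delta_k^\h\Delta_j^\vv f\|_{L^2}$. The last lemma, needed only for Remark~\ref{rmk:compare}, shows that the two notions of global solution agree.

\begin{lem}\label{lem:B1}
Let $a\in\cB_{2,1}$ be divergence free. If $a$ is global, then $\NS(a)\in L^2(\R^+;\cB^1)$. Conversely, if $a$ has a solution in $L^2_{\rm loc}([0,\infty);\cB^1)$, then $a$ is global.
\end{lem}

\begin{proof}
It is proved in~\cite{BCG} that $\cH$ maps $\cB_{2,1}$ into $L^2(\R^+;\cB^1)$, and that $\bB$ is bounded on $L^2((0,T);\cB^1)$ uniformly in $T$. So solutions are unique in that space, and $u=\NS(a)\in L^2((0,\tau);\cB^1)$ for small $\tau$. Removing finitely many blocks from $a$, we get a field $a'$, small in $\cB_{2,1}$, with $a-a'\in L^2$. Then $z=\NS(a')$ belongs to $X\cap L^2(\R^+;\cB^1)$.

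Let $T<T^*(a)$, or $T=\infty$ if $a$ is global. Since $z\in L^2L^\infty$, identity~\eqref{energy} shows that $v=u-z$ belongs to $L^\infty L^2\cap L^2\dot H^1$ on $(\tau/2,T)$. On that interval $u$ is bounded, by Proposition~\ref{prop:decay}(b) if $T=\infty$. Also $\|\nabla z(t)\|_{L^\infty}\le C/t$, by (F2) and scaling. Hence $u\cdot\nabla v+v\cdot\nabla z\in L^2L^2$, so $v\in L^2((\tau,T);\dot H^2)$. As $\dot H^1\cap\dot H^2\subset B^{3/2}_{2,1}\subset\cB^1$, we conclude that $u\in L^2((0,T);\cB^1)$.

For the converse, the given solution coincides with $u$ on $(0,T^*(a))$ by uniqueness. If $T^*(a)$ were finite, (F2) would give $\|u(t)\|_{L^\infty}^2\ge c/(T^*(a)-t)$, which is not integrable.
\end{proof}

\end{document}
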